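\documentclass[aps,prd,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Heavy Quark Solitons: Exact Solution of the Symmetry Breaking Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We solve the collective Hamiltonian of the three-flavor heavy quark soliton by
separation of variables, for any strength of the $SU(3)$ breaking term $D_{88}$.
The solution covers every non-exotic baryon, for any number of colors and of heavy
quarks. The coupled differential equations of the usual numerical treatment are
replaced by one scalar three-term recursion. Each mass follows from a polynomial
equation and a continued fraction, and the wavefunctions are explicit. The
separation constant belongs to a second conserved charge, which deforms the cubic
Casimir operator. This charge gives an exact sum rule for the subleading symmetry
breaker $D_{8i}J_i$. In a fit to the charmed baryons the exact violation of sextet
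equal spacing is $+6$ MeV, where second order perturbation theory gives $-21$ MeV.
\end{abstract}
\maketitle

\section{Introduction}

In the soliton approach a heavy baryon may be described, following Callan and
Klebanov \cite{CK}, as a rotating chiral hedgehog to which a heavy meson is bound.
Momen, Schechter and Subbaraman \cite{MSS} worked out this picture for three light
flavors in the heavy spin limit. They found that the light degrees of freedom form
an $SU(3)$ rotator of right hypercharge $2/3$, perturbed by the operator $D_{88}$,
and they computed the masses to second order in the perturbation. The same rotator,
with the further symmetry breakers $Y$ and $D_{8i}J_i$, appears in the chiral quark
soliton model. There it has been treated to first \cite{YKPP} and second \cite{KKY}
order, and recently applied at first order to the doubly charmed baryons
\cite{YKK}. The standard way to go beyond perturbation theory is that of Yabu and
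Ando \cite{YA,Weigel}, who integrate numerically a system of coupled differential
equations. Blanckenberg and Weigel \cite{BW} did this for the heavy baryons,
leaving $D_{8i}J_i$ aside.

Here we show that the symmetry breaking problem can be solved by separation of
variables. In a suitable basis the coupled system, whatever its size, reduces to
two copies of a single scalar recursion. The spin, isospin and strangeness enter
only through the zeros of a quartic polynomial. The spectrum is then given by the
two conditions (\ref{quant}) below. The reason for this simplicity is that the
cubic Casimir operator survives symmetry breaking in the deformed form
(\ref{charge}). As a consequence the expectation value of $D_{8i}J_i$ in the exact
eigenstates is fixed by the mass and its derivative with respect to the strength of
the breaking. To our knowledge the separation, the charge and this sum rule are new.

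Several ideas which we use or extend come from elsewhere. The classical top in a
quadratic potential was found to be integrable by Reyman and by Bogoyavlensky
\cite{top}, which suggests looking for a second charge. The reduction of a quantum
problem to a three-term difference equation, with determinants as quantization
conditions, is modeled on the work of Gutzwiller \cite{Gutz} and Sklyanin
\cite{Skl}. In the flavor symmetric limit our wavefunctions are matrix valued
spherical functions on $SU(3)/U(2)$, which were analyzed with the help of both
Casimir operators in \cite{GPT}. For baryons described by a single radial equation,
our result reduces to a continued fraction of the familiar spheroidal type
\cite{Flammer}. The new cases are the coupled ones, which include $\Sigma_Q$,
$\Xi_Q'$, $\Xi_{QQ}$ and the nucleon.

We will also apply the solution to the charmed baryons. The fitted symmetry breaking
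turns out to be too strong for second order perturbation theory, which gives the
wrong sign for the model's violation of the equal spacing rule.

Section II recalls the collective Hamiltonian and fixes the notation. The basis in
which it separates is constructed in section III, and the quantization conditions
are derived in section IV. In section V we identify the conserved charge and obtain
the sum rule. Section VI contains the heavy baryon mass formulas, checks against
earlier calculations and the comparison with experiment.

\section{The Collective Hamiltonian}

The wavefunctions depend on a matrix $A\in SU(3)$. We take the first index of
$A_{ij}$ to carry the flavor of a quark and define the right generators by
$R_aA=A\lambda_a/2$. The spin of the light degrees of freedom is $J_i=-R_i$,
$i=1,2,3$. For a baryon with $N_Q$ heavy quarks the right hypercharge is
constrained to be
\begin{equation}
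Y_R=\frac{2}{\sqrt3}R_8=\frac n3,\qquad n=N_c-N_Q .
\end{equation}
The heavy spin decouples, and up to a constant the Hamiltonian of \cite{MSS} is
\begin{equation}
H=\frac12\Big(\frac1{\alpha^2}-\frac1{\beta^2}\Big)J(J+1)
 +\frac{C_2}{2\beta^2}+\tau D_{88}(A).
\label{H}
\end{equation}
Here $\alpha^2$ and $\beta^2$ are the moments of inertia and
$D_{ab}=\frac12{\rm Tr}(\lambda_aA\lambda_bA^\dagger)$. The Casimir operators have
the eigenvalues
\begin{equation}
C_2(p,q)=\tfrac13(p^2+pq+q^2)+p+q,\qquad
C_3(p,q)=\tfrac1{18}(p-q)(2p+q+3)(p+2q+3).
\end{equation}
Let us introduce
\begin{equation}
y=\sin^2\theta=1-|A_{33}|^2=\tfrac23(1-D_{88}),\qquad g=-3\beta^2\tau,\qquad
h=C_2+g\,y .
\end{equation}
If $\epsilon$ is an eigenvalue of $h$, the corresponding mass is
\begin{equation}
m={\rm const}+\frac12\Big(\frac1{\alpha^2}-\frac1{\beta^2}\Big)J(J+1)
 +\frac{\epsilon}{2\beta^2}.
\label{mass}
\end{equation}
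More elaborate models \cite{YKPP,KKY} add to (\ref{H}) a multiple of $Y$, which is
diagonal, and a multiple of
\begin{equation}
W=\frac1{\sqrt3}\sum_{i=1}^3D_{8i}J_i .
\end{equation}

By a sector we mean the space of states with given $n$, $J$, isospin $I$ and
strangeness $S=Y-Y_R$, and with $I_3=I$ and $R_3=J$. It is labelled by the integers
\begin{equation}
\mu_{1,2}=\frac{n+S}2\pm I,\qquad \nu_{1,2}=\frac n2\pm J,
\end{equation}
from which we form
\begin{gather}
r_-=\max(\mu_2,\nu_2),\qquad r_+=\min(\mu_1,\nu_1),\qquad
x_0=1+\max(\mu_1,\nu_1),\nonumber\\
B(x)=(x-\mu_1)(x-\nu_1)(x-\mu_2+1)(x-\nu_2+1).
\label{B}
\end{gather}
Note that $B$ vanishes at $r_--1$, $r_+$ and $x_0-1$. It is positive for
$r_-\le x<r_+$ and for $x\ge x_0$. We also abbreviate $U=\mu_1+\nu_1$,
$V=\mu_2+\nu_2$ and $\sigma=U-V=2I+2J$.

Throughout we assume
\begin{equation}
r_-\le r_+\le n+S .
\label{regular}
\end{equation}
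The first inequality says that the sector is not empty. The second holds whenever
the flavor quantum numbers can be carried by $n$ quarks, since then $I\le(n+S)/2$.
Thus all non-exotic baryons are included, together with all the higher rotational
states in their sectors. The heavy baryon cases for $N_c=3$ are listed in Table I.

\section{Baryon States in a Separating Basis}

We first derive the radial equations in a convenient form. Define
\begin{equation}
v=A_{13},\quad \tilde v=A_{23}^*,\quad w=A_{31},\quad \tilde w=A_{32}^*,\quad
z=A_{33}.
\end{equation}
Since $A_{ij}^*$ is the cofactor of $A_{ij}$, we have $A_{22}^*=A_{11}z-vw$ and
$A_{11}=A_{22}^*z^*-\tilde v\tilde w$. Hence
\begin{equation}
yA_{11}=-(z^*vw+\tilde v\tilde w),\qquad yA_{22}^*=-(vw+z\tilde v\tilde w).
\label{cof}
\end{equation}
By $SU(2)\times SU(2)$ covariance, $A$ is therefore specified for $y>0$ by $z$ and
by the two unit spinors along $(A_{13},A_{23})$ and $(A_{31},A_{32})$. Isospin acts
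only on the first spinor and spin only on the second. The invariant measure is
uniform in these spinors and in $\arg z$, with radial part
$\sin^3\theta\cos\theta\,d\theta$.

The highest weight harmonics of the two spinors are $v^a\tilde v^{\tilde a}$ and
$w^b\tilde w^{\tilde b}$, with $a+\tilde a=2I$ and $b+\tilde b=2J$. Fixing $Y$ and
$Y_R$ leaves one free integer $r$. Every state of the sector thus has the form
\begin{gather}
\psi=\sum_{r=r_-}^{r_+}f_r(y)\,\phi_r,\qquad
\phi_r=\frac{v^a\,\tilde v^{\tilde a}\,w^b\,\tilde w^{\tilde b}\,(z^*)^c}{a!\,b!},
\nonumber\\
a=\mu_1-r,\quad \tilde a=r-\mu_2,\quad b=\nu_1-r,\quad \tilde b=r-\nu_2,\quad
c=n+S-r .
\label{channels}
\end{gather}
There are $N=r_+-r_-+1$ orthogonal channels, and $c\ge0$ by (\ref{regular}). We put
$\phi_r=0$ for other values of $r$.

To act with $C_2$ on a monomial, write $C_2=C-{\cal N}^2/6$, where $C$ is the $U(3)$
Casimir operator and ${\cal N}$ counts factors of $A$ minus factors of $A^*$. One
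has $CA_{ij}=\frac32A_{ij}$ and $C(FG)=F\,CG+G\,CF+\Gamma(F,G)$, where $\Gamma$
obeys the Leibniz rule in each argument. The completeness relation of the $\lambda$
matrices gives
\begin{equation}
\Gamma(A_{ij},A_{kl})=A_{il}A_{kj},\qquad
\Gamma(A_{ij},A_{kl}^*)=-\delta_{ik}\delta_{jl},
\end{equation}
together with the complex conjugate rules. So $\Gamma$ is the ordinary product
within each of the sets $\{v,w,z\}$ and $\{\tilde v,\tilde w,z^*\}$, and it vanishes
between them, with three exceptions:
\begin{equation}
\Gamma(v,w)=A_{11}z,\qquad \Gamma(\tilde v,\tilde w)=A_{22}^*z^*,\qquad
\Gamma(z,z^*)=-1 .
\end{equation}
It follows that $Cy^j=j(j+2)y^j-j(j+1)y^{j-1}$ and
$\Gamma(\phi_r,y)=[(\sigma+c)y-\sigma]\phi_r$. Eliminating $A_{11}$ and $A_{22}^*$
by (\ref{cof}), we obtain
\begin{eqnarray}
C_2\,(y^j\phi_r)&=&y^j\Big[C_2(a+b+j,\;\tilde a+\tilde b+c+j)\,\phi_r
 +\phi_{r+1}\Big]\nonumber\\
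&&-\,y^{j-1}\Big[\big(j(j+\sigma+1)+ab+\tilde a\tilde b\big)\phi_r+\phi_{r+1}
 +B(r-1)\phi_{r-1}\Big].
\label{radial}
\end{eqnarray}
With $j$ read as $y\,d/dy$, this turns $h\psi=\epsilon\psi$ into the Yabu-Ando
system of $N$ coupled second order equations. Its only finite singular points are
$y=0$ and $y=1$.

We next diagonalize the first line of (\ref{radial}). For integers $x\ge x_0$ and
$r_-\le x'\le r_+$, define
\begin{equation}
e_{x,x'}=y^{\,j}\sum_{r=x'}^{r_+}k_r\,\phi_r,\qquad
k_r=\frac{(x-r-1)!}{(r-x')!},\qquad j=x+x'-1-U ,
\label{basis}
\end{equation}
and put $e_{x,x'}=0$ outside this range. These functions are linearly independent,
since at fixed $j$ they are triangular in $r$. Let
\begin{equation}
\xi=x-\frac n3,\qquad \xi'=x'-\frac n3,\qquad
E(x,x')=\xi^2+\xi\xi'+\xi'^2-1=\frac{(\xi^3-\xi)-(\xi'^3-\xi')}{x-x'} .
\label{E}
\end{equation}
$E(x,x')$ is the value of $C_2$ for the highest weight $(x-1,\,x',\,n+1-x-x')$. In
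particular the Casimir eigenvalue in the first line of (\ref{radial}) is
\begin{equation}
E(x+x'-r,\,r)=E(x,x')-(x-r)(r-x').
\end{equation}
Since $k_{r-1}=(x-r)(r-x')k_r$, the first line simply multiplies $e_{x,x'}$ by
$E(x,x')$.

The second line gives $-y^{j-1}\phi_r$ the coefficient
$[j(j+\sigma+1)+ab+\tilde a\tilde b]k_r+k_{r-1}+B(r)k_{r+1}$. This is $k_r$ times the
left side of the identity
\begin{equation}
j(j+\sigma+1)+ab+\tilde a\tilde b+(x-r)(r-x')+\frac{B(r)}{(x-1-r)(r+1-x')}
=\frac1{x-x'}\left[\frac{B(x-1)}{x-1-r}+\frac{B(x'-1)}{r+1-x'}\right].
\label{identity}
\end{equation}
To prove (\ref{identity}), regard both sides as rational functions of $r$. Their
poles and residues agree. With $T=x+x'$, the first four terms on the left add up to
\begin{equation}
r^2+(T-U-V)\,r+\mu_1\nu_1+\mu_2\nu_2-xx'+(T-1-U)(T-V).
\end{equation}
This is also the quotient of $B(r)$ on division by $(r-x+1)(r-x'+1)$. So the left
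side has no polynomial part, and the identity follows.

After multiplication by $k_r$, the two terms on the right of (\ref{identity})
contain the coefficients of $e_{x-1,x'}$ and $e_{x,x'-1}$. We conclude that
\begin{equation}
C_2\,e_{x,x'}=E(x,x')\,e_{x,x'}
-\frac{B(x-1)\,e_{x-1,x'}+B(x'-1)\,e_{x,x'-1}}{x-x'} .
\label{C2e}
\end{equation}
Two end points need a separate look. At $r=x'-1$ the coefficient of $-y^{j-1}\phi_r$
is $B(x'-1)(x-x'-1)!$ on both sides of (\ref{C2e}). The value $r=x-1$ occurs only
when $r=\mu_1=\nu_1$. Then $B$ has a double zero there, and the two terms of
(\ref{identity}) with denominator $x-1-r$ drop out.

The symmetry breaking term acts just as simply. Let $\hat r$ multiply channel $r$ by
$r$. Directly from (\ref{basis}),
\begin{equation}
e_{x+1,x'}=y\,(x-\hat r)\,e_{x,x'},\qquad e_{x,x'+1}=y\,(\hat r-x')\,e_{x,x'},
\label{raise}
\end{equation}
and adding these gives
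\begin{equation}
y\,e_{x,x'}=\frac{e_{x+1,x'}+e_{x,x'+1}}{x-x'} .
\label{ye}
\end{equation}
Equations (\ref{E}), (\ref{C2e}) and (\ref{ye}) have the same denominator, and each
numerator splits into a part acting on $x$ and a part acting on $x'$. This is what
makes the problem separable.

\section{Exact Quantization Conditions}

Let us expand
\begin{equation}
\psi=\sum_{x=x_0}^\infty\ \sum_{x'=r_-}^{r_+}(x-x')\,\Phi(x,x')\,e_{x,x'},
\label{series}
\end{equation}
with $\Phi=0$ outside the range of summation. Then
$h\psi=\sum[(L-L')\Phi]\,e_{x,x'}$, where
\begin{eqnarray}
L\Phi&=&(\xi^3-\xi)\,\Phi(x,x')+g\,\Phi(x-1,x')-B(x)\,\Phi(x+1,x'),\nonumber\\
L'\Phi&=&(\xi'^3-\xi')\,\Phi(x,x')-g\,\Phi(x,x'-1)+B(x')\,\Phi(x,x'+1).
\end{eqnarray}
The eigenvalue equation becomes
\begin{equation}
(L-\epsilon\,\xi)\,\Phi=(L'-\epsilon\,\xi')\,\Phi ,
\label{sep}
\end{equation}
in which the left side acts only on $x$ and the right side only on $x'$.

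The basis is not orthogonal, so the boundary condition needs care. We claim that
the eigenfunctions of $h$ are precisely the series (\ref{series}) for which $\Phi$
obeys (\ref{sep}) and
\begin{equation}
\lim_{x\to\infty}\big(x!\,|\Phi(x,x')|\big)^{1/x}=0\qquad\mbox{for each }x'.
\label{decay}
\end{equation}
In proving this we use the radial functions
$u_r(\theta)=\sin^\sigma\!\theta\,\cos^c\!\theta\,f_r$. Each $e_{x,x'}$ contributes
to them a multiple of $\sin^{2j+\sigma}\!\theta\,\cos^c\!\theta$, and
$2j+\sigma\ge|\mu_1-\nu_1|+|\mu_2-\nu_2|\ge0$.

Suppose first that (\ref{sep}) and (\ref{decay}) hold. Then each $f_r$ is a power of
$y$ times an entire function. Since $c\ge0$, the function $\psi$ is bounded on
$SU(3)$, and it is a smooth solution for $y>0$. The excluded set $y=0$ has
codimension four, so cutting off a neighborhood of radius $\rho$ changes the weak
form of the equation by $O(\rho^2)$. Hence $\psi$ is a weak solution on the whole
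group, and by elliptic regularity it is an eigenfunction.

Conversely, let $\psi$ be an eigenfunction. Because $B(x)\ne0$ for $x\ge x_0$,
Eq.~(\ref{sep}) determines $\Phi$ from the $N$ numbers $\Phi(x_0,x')$. For the
vector $\hat\Phi(x)=x!\,\Phi(x,\cdot)$ it reads
\begin{equation}
\hat\Phi(x+1)=[1+O(x^{-1})]\,\hat\Phi(x)+O(x^{-2})\,\hat\Phi(x-1).
\end{equation}
So (\ref{series}) converges for $0<|y|<1$ and supplies $N$ independent solutions of
the radial system whose $u_r$ are smooth at $\theta=0$. There are no others with
this property. Indeed, since $h$ is symmetric, the Wronskian
\begin{equation}
\sin^3\theta\cos\theta\,\sum_r\frac{\tilde a!\,\tilde b!}{a!\,b!}
\Big(u_r^{(1)}\partial_\theta u_r^{(2)}-u_r^{(2)}\partial_\theta u_r^{(1)}\Big)
\end{equation}
is independent of $\theta$. It is a nondegenerate antisymmetric form on the $2N$
dimensional space of all solutions. It vanishes on the solutions which are smooth at
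$\theta=0$, so these span at most $N$ dimensions. Thus $\psi$ has the form
(\ref{series}).

Furthermore $\psi$ is real analytic on the group. Therefore $(z^*)^cf_r(1-|z|^2)$
has a convergent expansion in $z$ and $z^*$, which means that $f_r$ is holomorphic
at $y=1$. No finite singular point remains, and the series for $f_r$ has infinite
radius of convergence. The coefficient of $y^j\phi_r$ involves only $x'\le r$, and
$k_r/x!$ behaves as a power of $x$. Induction on $x'$ now gives (\ref{decay}), which
proves the claim.

We can now separate the variables. Take $g\neq0$. The $N\times N$ tridiagonal matrix
$L'-\epsilon\xi'$ maps the solutions of (\ref{sep}) and (\ref{decay}) into
themselves. It therefore has an eigenvector in each eigenspace of $h$, with some
eigenvalue $\kappa$. Its off-diagonal elements are nonzero, so its eigenvector for
given $\kappa$ is unique up to scale. Hence $\Phi=Q(x)\tilde Q(x')$, where
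\begin{equation}
B(x)\,Q(x+1)=P(x)\,Q(x)+g\,Q(x-1),\qquad
P(x)=\xi^3-(1+\epsilon)\,\xi-\kappa ,
\label{baxter}
\end{equation}
and $(-1)^{x'}\tilde Q(x')$ obeys the same equation on $r_-\le x'\le r_+$.

Both problems are solved by the tridiagonal determinants defined by
\begin{equation}
\Delta(k,l)=P(k)\,\Delta(k+1,l)+gB(k)\,\Delta(k+2,l),\qquad
\Delta(l+1,l)=1,\quad\Delta(l+2,l)=0 .
\label{Delta}
\end{equation}
The finite problem has a solution exactly when $\Delta(r_-,r_+)=0$. For the infinite
one, define for $x\ge x_0$
\begin{equation}
F(x)=\lim_{l\to\infty}\frac{\Delta(x,l)}{\prod_{k=x}^l(k-n/3)^3} .
\end{equation}
The ratio is a sum of products of the quantities $s_k=P(k)/(k-\frac n3)^3-1$ and
$t_k=gB(k)/[(k-\frac n3)(k+1-\frac n3)]^3$, and it is majorized term by term by
$\prod_k(1+|s_k|+|t_k|)$. Both $s_k$ and $t_k$ are $O(k^{-2})$. So the limit exists,
is an entire function of $\epsilon$, $\kappa$ and $g$, and tends to one as
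$x\to\infty$. Now put
\begin{equation}
Q(x)=\frac{(-g)^{x-x_0}\,F(x+1)}{\prod_{k=x_0}^x(k-n/3)^3},\qquad
\tilde Q(x')=g^{\,x'-r_-}\,\Delta(x'+1,r_+).
\label{QQ}
\end{equation}
By (\ref{Delta}), $\tilde Q$ solves the finite problem when $\Delta(r_-,r_+)=0$.
Similarly $Q$ solves (\ref{baxter}) for $x>x_0$, and it obeys (\ref{decay}). The
remaining equation, at $x=x_0$ with $Q(x_0-1)=0$, is $F(x_0)=0$.

No independent solution $Q_1$ can obey (\ref{decay}). The combination
$\omega(x)=Q(x)Q_1(x+1)-Q(x+1)Q_1(x)$ satisfies $B(x)\omega(x)=-g\,\omega(x-1)$. If
it is not zero it has the size $|g|^x/(x!)^4$, up to powers of $x$. Since $Q$ has
the size $|g|^x/(x!)^3$, this contradicts (\ref{decay}) for $Q_1$.

We have arrived at the main result. {\em For any real $g\ne0$ and any sector obeying
(\ref{regular}), $\epsilon$ is an eigenvalue of $h$ if and only if there is a
$\kappa$ such that}
\begin{equation}
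\Delta(r_-,r_+)=0,\qquad F(x_0)=0 .
\label{quant}
\end{equation}
{\em The eigenfunction is (\ref{series}) with $\Phi=Q\tilde Q$ given by (\ref{QQ}).}

The first condition is a polynomial equation of degree $N$. Two successive values of
$F$ cannot both vanish, since $F$ would then vanish at all larger $x$. The second
condition may therefore be written as
\begin{equation}
P(x_0)+\cfrac{gB(x_0)}{P(x_0+1)+\cfrac{gB(x_0+1)}{P(x_0+2)+\cdots}}=0 .
\label{cf}
\end{equation}

\section{The Second Conserved Charge}

We now ask which observable has the eigenvalue $\kappa$. On the arrays $\Phi$ the
Hamiltonian acts as $h=(\xi-\xi')^{-1}(L-L')$. Define also
\begin{equation}
K=(\xi-\xi')^{-1}(\xi L'-\xi'L),\qquad\mbox{so that}\qquad
L=\xi h+K,\quad L'=\xi'h+K .
\end{equation}
The product solutions have $K=\kappa$. Since $L$ commutes with $\xi'$ and $L'$, and
$L'$ commutes with $\xi$,
\begin{equation}
0=LL'-L'L=\xi'Lh+LK-\xi L'h-L'K=(\xi-\xi')\,[h,K].
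\end{equation}
Thus $K$ is conserved. We write $K=K_0+gK_1$ and identify the two pieces in turn.

From (\ref{raise}),
\begin{equation}
K_1e_{x,x'}=-\frac{\xi\,e_{x,x'+1}+\xi'e_{x+1,x'}}{x-x'}
=-y\Big(\hat r-\frac n3\Big)e_{x,x'} .
\end{equation}
On the other hand $D_{8i}=-\frac{\sqrt3}2(A\lambda_iA^\dagger)_{33}$, so that
$W=\frac12\sum_i(A\lambda_iA^\dagger)_{33}R_i$. This first order operator
annihilates $v$, $\tilde v$, $z$ and $z^*$. The completeness relation of the Pauli
matrices gives $Ww=yw/4$ and $W\tilde w=-y\tilde w/4$. Therefore
\begin{equation}
W=\frac y2\Big(\frac n2-\hat r\Big),\qquad K_1=2W-\frac n6\,y .
\label{Wr}
\end{equation}

The operator $K_0$ is triangular, since it can only lower $x$ or $x'$. Its diagonal
element is $-\xi\xi'(\xi+\xi')$, which equals $\frac23C_3$ for the highest weight
$(x-1,x',n+1-x-x')$. To conclude that $K_0=\frac23C_3$ we must check that the
eigenvectors agree as well.

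By the branching rule, the representation with highest weight $(m_1,m_2,m_3)$,
$\sum m_i=n$, contributes one state $\chi_m$ to the sector when $m_1\ge x_0-1$,
$r_-\le m_2\le r_+$ and $m_3\le\min(\mu_2,\nu_2)$, and none otherwise. The first two
conditions give $m_3\le\min(\mu_2,\nu_2)-(n+S-r_+)$, so the third follows from
(\ref{regular}). The $\chi_m$ therefore correspond one to one to the pairs
$(x,x')=(m_1+1,m_2)$.

The radial function $u_r$ of $\chi_m$ is a matrix element of $e^{i\theta\lambda_7}$
between states whose weights have first component $r$. On such states $\lambda_7$ is
conjugate to ${\rm diag}(0,1,-1)$. The other two components of a weight add up to
$n-r$ and lie between $m_3$ and $m_1$. So $u_r$ is a trigonometric polynomial of
degree at most $\min(n-r-2m_3,\;2m_1-n+r)$. A term $y^j\phi_r$ has degree
$2j+\sigma+c=2j+2U-n-r$. Hence only $j\le m_1+m_2-U$ and $j\le m_1+r-U$ can occur.
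By triangularity in $r$, $\chi_m$ lies in the span of the $e_{x,x'}$ with
\begin{equation}
x\le m_1+1,\qquad x+x'\le m_1+m_2+1 .
\end{equation}
This span is invariant under $C_2$ and $K_0$. Every label in it other than
$(m_1+1,m_2)$ is a highest weight lying strictly below $m$ in the dominance order,
and so has a smaller value of $C_2$. Thus $\chi_m$ is the only eigenvector of $C_2$
in the span with its eigenvalue, and it contains $e_{m_1+1,m_2}$. As $K_0$ commutes
with $C_2$, it follows that $K_0\chi_m=\frac23C_3\chi_m$. It also follows that the
$\chi_m$ and the $e_{x,x'}$ have the same span.

We conclude that {\em the operator}
\begin{equation}
K=\frac23\,C_3+g\left[\frac2{\sqrt3}\sum_{i=1}^3D_{8i}J_i
-\frac{Y_R}3\,(1-D_{88})\right]
\label{charge}
\end{equation}
{\em commutes with the Hamiltonian for every $g$.} It is a Hermitian differential
operator. It may be applied term by term to (\ref{series}), which converges with all
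derivatives for $y>0$. So $\kappa$ is its eigenvalue and is real. Diagonalizing $K$
in each eigenspace of $h$ shows that the product solutions form a complete
orthogonal set, with exactly one state for each root $(\epsilon,\kappa)$ of
(\ref{quant}).

Now consider a nondegenerate level, which then depends analytically on $g$
\cite{RS}. The lowest level of each sector is always of this kind. In fact the
couplings between neighboring channels in (\ref{radial}), $-(1-y)/y$ and $-B(r)/y$,
are negative. Replacing each $u_r$ by $|u_r|$ therefore cannot raise the energy, and
the usual argument for a nodeless ground state applies. Let a dot denote $d/dg$. The
Feynman-Hellmann theorem, applied to both $h$ and $K$, gives
$\dot\epsilon=\langle y\rangle$ and $\dot\kappa=\langle2W-ny/6\rangle$. Hence
\begin{equation}
\langle D_{88}\rangle=1-\frac32\,\dot\epsilon,\qquad
\frac1{\sqrt3}\Big\langle\sum_{i=1}^3D_{8i}J_i\Big\rangle
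=-\frac12\,\frac{d}{dg}P\Big(\frac n2\Big).
\label{sumrule}
\end{equation}
The first relation is familiar and the second is the new sum rule. Because the first
of the conditions (\ref{quant}) is polynomial, $\langle W\rangle$ is an algebraic
function of $g$, $\epsilon$ and $\dot\epsilon$. No wavefunction is needed to find it.

If a term $\gamma W$ is added to (\ref{H}), Eq.~(\ref{sumrule}) gives the mass shift
to first order in $\gamma$ and to all orders in $\tau$. When $N=1$ one can do
better. By (\ref{Wr}) the new term is then absorbed exactly by the replacement
$g\to g+\beta^2\gamma\,(n/2-r_+)$.

\section{Heavy Baryon Mass Splittings}

Let us specialize to $N_c=3$ and write $\epsilon=\frac43+d$ for the antitriplet and
$\epsilon=\frac{10}3+d$ for the sextet. The ground state is the smallest root $d$.
For $\Lambda_Q$, $\Xi_Q$ and $\Omega_Q$ the first of the conditions (\ref{quant}) is
just $P(r_+)=0$, and (\ref{cf}) becomes
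\begin{equation}
d=\cfrac{b_0\,g}{\pi_1-d+\cfrac{b_1\,g}{\pi_2-d+\cdots}},\qquad
\begin{array}{lll}
\Lambda_Q:&b_k=(k+1)(k+2),&\pi_k=k(k+3),\\
\Xi_Q:&b_k=(k+1)(k+3),&\pi_k=k(k+3),\\
\Omega_Q:&b_k=(k+1)(k+4),&\pi_k=k(k+4).
\end{array}
\label{single}
\end{equation}
For the two coupled cases we trade $\kappa$ for $P_0=P(0)$, so that
$P_x\equiv P(x)=x(x-3)(x+1)+P_0-x\,d$. The unknowns $d$ and $P_0$ are fixed by
\begin{eqnarray}
\Sigma_Q:&\quad P_0P_1P_2+4g(P_0+P_2)=0,\quad&
P_3+\cfrac{16g}{P_4+\cfrac{100g}{P_5+\cdots}}=0,\nonumber\\
\Xi_Q':&\quad P_0P_1+2g=0,\quad&
P_3+\cfrac{32g}{P_4+\cfrac{150g}{P_5+\cdots}}=0 .
\label{coupled}
\end{eqnarray}
The further numerators are $gB(x)$, with $B$ from Table I. Together with
(\ref{mass}), these are the mass formulas of \cite{MSS} to all orders.

The sum rule now reads $\langle W\rangle=-\frac12\dot P_1$. For $\Xi_Q'$ we have
$(2P_1+4+d)^2=(4+d)^2-8g$, and differentiation gives the exact relation
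\begin{equation}
\big(4\langle W\rangle-\dot d\,\big)^2\,\big[(4+d)^2-8g\big]
=\big[(4+d)\,\dot d-4\big]^2 .
\end{equation}

As a first check, we iterate (\ref{single}) and (\ref{coupled}) at small $g$. This
requires no Clebsch-Gordan coefficients and yields
\begin{eqnarray}
d(\Lambda_Q)&=&\tfrac12\,g-\tfrac1{80}\,g^2+O(g^4),\nonumber\\
d(\Xi_Q)&=&\tfrac34\,g-\tfrac3{320}\,g^2-\tfrac1{2560}\,g^3+O(g^4),\nonumber\\
d(\Sigma_Q)&=&\tfrac35\,g-\tfrac{29}{1125}\,g^2-\tfrac{79}{262500}\,g^3+O(g^4),
\nonumber\\
d(\Xi_Q')&=&\tfrac7{10}\,g-\tfrac{41}{3000}\,g^2-\tfrac{111}{350000}\,g^3+O(g^4),
\nonumber\\
d(\Omega_Q)&=&\tfrac45\,g-\tfrac2{375}\,g^2-\tfrac4{21875}\,g^3+O(g^4).
\label{pert}
\end{eqnarray}
With $g=-3\beta^2\tau$, the first two orders of the shift $\tau+d/2\beta^2$
reproduce all ten coefficients of \cite{MSS}. The sum rule gives
\begin{equation}
\langle W\rangle_{\Sigma_Q}=-\tfrac15+\tfrac{46}{1125}\,g+\cdots,\qquad
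\langle W\rangle_{\Xi_Q'}=\tfrac1{10}+\tfrac{17}{1500}\,g+\cdots,\qquad
\langle W\rangle_{\Omega_Q}=\tfrac25-\tfrac2{375}\,g+\cdots .
\end{equation}
These agree with the first order terms and the mixed second order terms of
\cite{KKY}.

Table II shows the solution at $g=10$. The entries were evaluated by hand from about
eight levels of the fractions and can be verified by substitution. They allow a
second, nonperturbative check. The larger symmetry breaking used in \cite{BW}
corresponds to $g=9.10$, with $\beta^2=4.302$ GeV$^{-1}$. Extrapolating Table II
linearly to this point gives $253$, $163$ and $332$ MeV for $\Xi_c-\Lambda_c$,
$\Xi_c'-\Sigma_c$ and $\Omega_c-\Sigma_c$. The numerical integration of \cite{BW}
gave $253$, $163$ and $331$ MeV.

What does the exact solution say about the data? We take the experimental masses
compiled in \cite{YKPP}, and average the spin $\frac12$ and $\frac32$ sextets with
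weights $1:2$ to remove the hyperfine splitting. In MeV,
\begin{equation}
m(\Lambda_c)=2286.5,\quad m(\Xi_c)=2469.4,\quad m(\Sigma_c)=2496.6,\quad
m(\Xi_c')=2622.9,\quad m(\Omega_c)=2742.3 .
\end{equation}
In the model the ratio $[m(\Omega_c)-m(\Sigma_c)]/[m(\Xi_c)-m(\Lambda_c)]$ depends
only on $g$. Its experimental value is $1.34$ and Table II gives $1.345$, so the fit
lies at $g\approx10$. The splittings $\Xi_c-\Lambda_c$ and $\Sigma_c-\Lambda_c$ then
give
\begin{equation}
\tau=-0.52\ {\rm GeV},\qquad \alpha^2=5.1\ {\rm GeV}^{-1},\qquad
\beta^2=6.4\ {\rm GeV}^{-1}.
\end{equation}
At this coupling the second order formula underestimates the mass of $\Sigma_c$ by
about $50$ MeV.

One prediction remains, namely the violation of equal spacing,
$\delta=m(\Sigma_c)+m(\Omega_c)-2m(\Xi_c')$. At second order (\ref{pert}) gives
$2\beta^2\delta=-17g^2/4500$, which is negative for every $g\neq0$. The exact value
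at $g=10$ is $+0.076$. Fitting each treatment separately to the same three
splittings, we find
\begin{equation}
\delta_{\rm second\ order}=-21\ {\rm MeV},\qquad
\delta_{\rm exact}=+6\ {\rm MeV},\qquad
\delta_{\rm expt}=-7\ {\rm MeV}.
\end{equation}
So the model places the spin averaged $\Xi_c'$ within $7$ MeV of its observed mass.
However, the agreement in the sign of $\delta$ at second order is an accident of the
truncation. Solved exactly, (\ref{H}) gives the opposite sign. The difference must
come from terms which it omits, such as $W$ or corrections to the heavy quark limit.

The last columns of Table II bear on such an extension. The expectation value of $W$
in $\Sigma_Q$ is only a tenth of its flavor symmetric value, whereas in $\Xi_Q'$ it
grows by a third. Flavor symmetric matrix elements of $W$ are therefore not reliable
when the $D_{88}$ term is this strong.

We have not separated the coupled sectors at finite $\gamma$, nor treated the
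manifestly exotic sectors which violate (\ref{regular}). It would be useful to do
both, and to see whether the product wavefunctions (\ref{QQ}) lead to similarly
simple formulas for the magnetic moments and axial couplings.

\begin{table}[h]
\caption{The heavy baryon sectors for $N_c=3$.}
\begin{tabular}{|l|c|c|c|c|c|}\hline
 & $(\mu_1,\mu_2)$ & $(\nu_1,\nu_2)$ & channels $r$ & $x_0$ & $B(x)$\\ \hline
$\Lambda_Q$   & $(1,1)$ & $(1,1)$ & $1$     & 2 & $x^2(x-1)^2$\\
$\Xi_Q$       & $(1,0)$ & $(1,1)$ & $1$     & 2 & $x(x+1)(x-1)^2$\\
$\Sigma_Q$    & $(2,0)$ & $(2,0)$ & $0,1,2$ & 3 & $(x-2)^2(x+1)^2$\\
$\Xi_Q'$      & $(1,0)$ & $(2,0)$ & $0,1$   & 3 & $(x-1)(x-2)(x+1)^2$\\
$\Omega_Q$    & $(0,0)$ & $(2,0)$ & $0$     & 3 & $x(x-2)(x+1)^2$\\
$\Xi_{QQ}$    & $(1,0)$ & $(1,0)$ & $0,1$   & 2 & $(x-1)^2(x+1)^2$\\
$\Omega_{QQ}$ & $(0,0)$ & $(1,0)$ & $0$     & 2 & $x(x-1)(x+1)^2$\\ \hline
\end{tabular}
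\end{table}

\begin{table}[h]
\caption{Ground states at $g=10$. The second unknown in (\ref{coupled}) is
$P_0=5.590$ for $\Sigma_Q$ and $P_0=3.019$ for $\Xi_Q'$.}
\begin{tabular}{|l|c|c|c|c|c|}\hline
 & $d$, exact & $d$, second order & $\dot d=\langle y\rangle$ & $\langle W\rangle$
 & $\langle W\rangle$ at $g=0$\\ \hline
$\Lambda_Q$ & 3.905 & 3.750 & 0.304 & 0       & 0\\
$\Xi_Q$     & 6.252 & 6.563 & 0.491 & 0       & 0\\
$\Sigma_Q$  & 4.103 & 3.422 & 0.297 & $-0.02$ & $-0.20$\\
$\Xi_Q'$    & 5.644 & 5.633 & 0.450 & $0.14$  & $0.10$\\
$\Omega_Q$  & 7.261 & 7.467 & 0.633 & $0.32$  & $0.40$\\ \hline
\end{tabular}
\end{table}
\end{document}
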